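\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\LL}{\mathscr L}
\newcommand{\UU}{\mathscr U}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\begin{document}

\title[Gaps in subadditive families]{Gaps in subadditive families \\
and the periodicity of unions of sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Accepted elasticity; gaps; non-unique factorization; periodicity;
subadditive families; unions of sets of lengths.}

\begin{abstract}
For a monoid $H$ and a positive integer $k$, let $\UU_k$ be the union of the
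sets of lengths of $H$ that contain $k$. Tringali proved that, if $H$ has
accepted elasticity, then for large $k$ these sets are almost arithmetic
progressions with a common difference and bound, and their initial and final
parts vary periodically with $k$.

We give a short, self-contained proof of this theorem, in the full generality
of primitive subadditive families. The point is that the gaps of $\UU_k$ on
either side of $k$, measured from the endpoint on that side, form a finite set
that can only shrink as $k$ runs through a suitable arithmetic progression.
Both conclusions follow at once. We also give a direct proof of Tringali's
growth criterion for the Structure Theorem for Unions, with one of its two
hypotheses removed.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

An element of a ring or a monoid may factor into irreducibles in several ways,
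and even the number of factors may vary. Factorization theory measures this
variation by arithmetic invariants, whose study often comes down to questions
about sums of sets of integers; see \cite{GHK, Ge} for background. This note
concerns one such invariant.

Let $H$ be a monoid, written multiplicatively and not assumed to be commutative
or cancellative. An \textit{atom} of $H$ is a non-unit that is not a product of
two non-units. For $k \in \NN^+$, the \textit{union of sets of lengths}
$\UU_k = \UU_k(H)$ consists of those $\ell \in \NN^+$ for which some product of
$k$ atoms is also a product of $\ell$ atoms. The \textit{Structure Theorem for
Unions} is said to hold for $H$ if, for some $d \in \NN^+$ and $N \in \NN$,
\begin{equation}
\label{equ:STU}
(k + d \cdot \ZZ) \cap \llb \inf \UU_k + N, \sup \UU_k - N \rrb
\subseteq \UU_k \subseteq k + d \cdot \ZZ
\quad \text{for all large } k.
\end{equation}
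Results of this kind go back to Gao and Geroldinger \cite[Theorem 4.2]{GG}.
They were extended to non-commutative monoids in \cite[Theorem 2.6]{Ge}, and to
an additive setting by Fan, Geroldinger, Kainrath, and Tringali
\cite[Theorem 2.2]{FGKT}. All three theorems require a bound on the distances
between consecutive factorization lengths of an element. Tringali
\cite[Theorem 1.1]{Tr} dispensed with this bound, by imposing growth conditions
on both $\sup \UU_k$ and $\inf \UU_k$. We will see that the first is enough:

\begin{theorem}
\label{th:growth}
The Structure Theorem for Unions holds for every monoid $H$ such that, for some
$K \in \NN$ and all large $k$, we have
$\sup \UU_{k+1} \le \sup \UU_k + K < \infty$.
\end{theorem}

Our main object is the stronger conclusion available when $H$ has
\textit{accepted elasticity}, meaning that the set
$\{\ell/k : k \in \NN^+,\ \ell \in \UU_k\}$ is empty or has a maximum.

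\begin{theorem}[{Tringali \cite[Theorem 1.2]{Tr}}]
\label{th:main}
If a monoid $H$ has accepted elasticity, then the Structure Theorem for Unions
holds for $H$. Moreover, there is $\mu \in \NN^+$ such that, whatever
$M \in \NN$ is, both of the sequences
\begin{equation}
\label{equ:ends}
\bigl((\UU_k - \inf \UU_k) \cap \llb 0, M \rrb\bigr)_{k \ge 1}
\quad\text{and}\quad
\bigl((\sup \UU_k - \UU_k) \cap \llb 0, M \rrb\bigr)_{k \ge 1}
\end{equation}
are eventually $\mu$-periodic.
\end{theorem}

The hypothesis is met, for instance, by numerical monoids and by commutative
Krull monoids with finite class group, and it does not force the distances to
be bounded \cite[Examples 3.4 and 3.5]{Tr}.

To our knowledge, the proof in \cite{Tr} is the only one available in this
generality. It treats the two conclusions separately. Periodicity comes from
following the $i$-th smallest and the $i$-th largest element of $\UU_k$, one
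$i$ at a time \cite[Propositions 2.13 and 2.14]{Tr}. The Structure Theorem
comes from an inductive bound on the distances in $\UU_k$, a general criterion
for \eqref{equ:STU}, and a reduction of the lower half of $\UU_k$ to the upper
half \cite[Theorems 2.25 and 2.20, Lemma 2.19]{Tr}.

We follow instead the elements that are \emph{missing} from $\UU_k$. They give
rise to descending chains of finite sets, and the fact that these chains become
constant yields both conclusions together. Thus the $i$-th elements, the bound
on distances, the criterion, and the reduction all drop out of the proof, which
does not use Theorem \ref{th:growth} either.

Several ingredients are borrowed. Translating by a pair of lengths of maximal
ratio, and exploiting the resulting monotonicity, is Tringali's idea in the two
propositions just cited, the first of which improves on a lemma of Freeze and
Geroldinger \cite[Lemma 3.4]{FG}. For numerical monoids,
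Garc\'ia-Garc\'ia, Mar\'in-Arag\'on, and Vigneron-Tenorio \cite[\S\,3]{GMV} use
similar translations to obtain a separate period at each end. Describing a set
as a progression with two finite exceptional sets removed is familiar from
Nathanson's theorem on iterated sumsets \cite{Na}, especially as formulated by
Granville and Shakan \cite{GS}; see also Moskowitz and O'Neill \cite{MO} for
individual sets of lengths in numerical monoids.

As in \cite{Tr}, the work is done for subadditive families
(\S\,\ref{sec:families}), and the statements about monoids are read off
afterwards (\S\,\ref{sec:monoids}). No proof below relies on a cited result.

\subsection{Generalities}
We write $\ZZ$, $\NN$, and $\NN^+$ for the integers, the non-negative integers,
and the positive integers, and $\llb x, y \rrb$ for
$\{n \in \ZZ : x \le n \le y\}$. For $X, Y \subseteq \ZZ$ and $d \in \NN$, we
put $X^+ := X \cap \NN^+$, $d \cdot X := \{dx : x \in X\}$, and
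$X \pm Y := \{x \pm y : x \in X,\ y \in Y\}$, omitting braces around
singletons. By convention, $\sup \emptyset = 0$, $\inf \emptyset = \infty$, and
every translate of $\emptyset$ is empty.

A sequence $(X_k)$ is \textit{eventually $m$-periodic}, where $m \in \NN^+$, if
$X_{k+m} = X_k$ for all large $k$. This is the case if, for all large $k$, the
$X_k$ are non-negative integers with $X_{k+m} \le X_k$, or finite sets with
$X_{k+m} \subseteq X_k$: Each of the $m$ residue classes then allows only
finitely many strict decreases. We refer to this observation as
\textit{descent}.

\section{Subadditive families and their gaps}
\label{sec:families}

We use the terminology of \cite[\S\,2]{Tr}. A family $\LL$ of subsets of $\NN$
is \textit{subadditive} if the sum of any two of its members (possibly equal)
is contained in a member, and \textit{primitive} if $\bigcup_{L \in \LL} L^+$
has greatest common divisor $1$. For $k \in \NN$, put
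\[
\UU_k := \bigcup \{L \in \LL : k \in L\},
\qquad \lambda_k := \inf \UU_k,
\qquad \rho_k := \sup \UU_k.
\]
The Structure Theorem for Unions is defined for $\LL$ by \eqref{equ:STU}. The
\textit{elasticity} of a set $L$ is $\rho(L) := \sup L / \inf L^+$, read as $0$
if $L^+ = \emptyset$. A non-empty family has \textit{accepted elasticity} if
the elasticities of its members have a finite maximum.

For a subadditive family, the definitions give, for all $k, \ell \in \NN$,
\begin{equation}
\label{equ:rules}
\ell \in \UU_k \iff k \in \UU_\ell,
\qquad\text{and}\qquad
\UU_k + \UU_\ell \subseteq \UU_{k+\ell}.
\end{equation}
We need one lemma. It repackages known facts, cf.\ \cite[Proposition 2.9 and
Lemma 2.10]{FGKT} and \cite[Lemma 2.8]{Tr}.

\begin{lemma}
\label{lem:centre}
Let $\LL$ be a subadditive, primitive family. There is $d \in \NN$ such that
$\UU_k \subseteq k + d \cdot \ZZ$ for every $k$ and, for each fixed
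$n \in d \cdot \ZZ$, we have $k + n \in \UU_k$ for all large $k$.
\end{lemma}

\begin{proof}
The set $\{k \in \NN^+ : k \in \UU_k\} = \bigcup_{L \in \LL} L^+$ is closed
under addition and has greatest common divisor $1$. So it contains two
consecutive integers $s$ and $s+1$, and hence every $k \ge s^2$ (write
$k = qs + r = (q-r)s + r(s+1)$ with $0 \le r < s \le q$).

By \eqref{equ:rules}, the non-empty set $\bigcup_{k} (\UU_k - k)$ is closed
under negation and addition, so it equals $d \cdot \ZZ$ for some $d \in \NN$.
If $n \in d \cdot \ZZ$, then $h + n \in \UU_h$ for some $h$, whence
$k + n \in \UU_h + \UU_{k-h} \subseteq \UU_k$ for $k \ge h + s^2$.
\end{proof}

If $d = 0$, then $\UU_k = \{k\}$ for all large $k$ and the two theorems below
are trivial, so we assume $d \ge 1$ in their proofs. By a \textit{gap} of
$\UU_k$ we mean an element of
$(k + d \cdot \ZZ) \cap \llb \lambda_k, \rho_k \rrb$ that is not in $\UU_k$.
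The lemma shows that, for each fixed $C \in \NN$ and all large $k$,
\begin{equation}
\label{equ:centre}
\lambda_k + C \le k \le \rho_k - C
\quad\text{and}\quad
\UU_k \text{ has no gap in } \llb k - C, k + C \rrb.
\end{equation}
We can now prove the additive form of the main theorem,
cf.\ \cite[Theorems 2.15 and 2.27]{Tr}.

\begin{theorem}
\label{th:main-additive}
Let $\LL$ be a subadditive, primitive family with accepted elasticity. Choose
$L \in \LL$ of maximal elasticity, and set $a := \min L^+$ and $b := \max L$.
Then the Structure Theorem for Unions holds for $\LL$. For every $M \in \NN$,
the first sequence in \eqref{equ:ends} is eventually $b$-periodic and the
second is eventually $a$-periodic.
\end{theorem}

\begin{proof}
Primitivity gives $\rho(L) > 0$, so $a$ and $b$ exist and $\rho(L) = b/a$.
Since $b \in \UU_a$ and $a \in \UU_b$, we have $a \equiv b \bmod d$ and, for
every $k$,
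\begin{equation}
\label{equ:shift}
\UU_k + a \subseteq \UU_{k+b}
\quad\text{and}\quad
\UU_k + b \subseteq \UU_{k+a}.
\end{equation}

\textsc{Step 1: The endpoints.}
Let $k \ge 1$ and $\ell \in \UU_k$. The maximality of $b/a$ gives
$a\ell \le bk$, so $\UU_k$ is finite. Also $\ell \ne 0$, or else $k \in \UU_0$
and $\UU_k + k \subseteq \UU_k$, which is impossible for a non-empty finite
set. We may therefore exchange $k$ and $\ell$, and get $ak \le b\ell$. Thus
\[
b\lambda_k - ak \quad\text{and}\quad bk - a\rho_k
\]
are non-negative integers for all large $k$. By \eqref{equ:shift}, we have
$\lambda_{k+b} \le \lambda_k + a$ and $\rho_{k+a} \ge \rho_k + b$. That is, the
first of these integers does not increase under $k \mapsto k + b$, nor the
second under $k \mapsto k + a$. By descent,
\begin{equation}
\label{equ:endpoints}
\lambda_{k+b} = \lambda_k + a
\quad\text{and}\quad
\rho_{k+a} = \rho_k + b
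\quad\text{for all large } k.
\end{equation}

\textsc{Step 2: The gaps.}
For large $k$, consider the finite sets
\begin{align*}
A_k &:= \{x - \lambda_k : x \text{ is a gap of } \UU_k \text{ and } x \le k\}, \\
B_k &:= \{\rho_k - x : x \text{ is a gap of } \UU_k \text{ and } x \ge k\}.
\end{align*}
Let $x \le k + b$ be a gap of $\UU_{k+b}$. By \eqref{equ:centre}, applied to
$\UU_{k+b}$ with $C = b - a$, we have in fact $x < k + a$. So
$\lambda_k \le x - a < k$ by \eqref{equ:endpoints}. Moreover,
$x - a \equiv k \bmod d$, and $x - a \notin \UU_k$ by \eqref{equ:shift}. Hence
$x - a$ is a gap of $\UU_k$, and
$x - \lambda_{k+b} = (x - a) - \lambda_k \in A_k$.

For the same reasons, a gap $x \ge k + a$ of $\UU_{k+a}$ satisfies
$k < x - b \le \rho_k$, $x - b \equiv k \bmod d$, and $x - b \notin \UU_k$, so
that $\rho_{k+a} - x = \rho_k - (x - b) \in B_k$. We have shown that
$A_{k+b} \subseteq A_k$ and $B_{k+a} \subseteq B_k$ for all large $k$. By
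descent,
\begin{equation}
\label{equ:gaps}
A_{k+b} = A_k
\quad\text{and}\quad
B_{k+a} = B_k
\quad\text{for all large } k.
\end{equation}

\textsc{Step 3: Conclusion.}
By \eqref{equ:gaps}, only finitely many different sets occur among the $A_k$
and $B_k$, so some $N \in \NN$ exceeds all of their elements. For large $k$,
the set $\UU_k$ then has no gap in $\llb \lambda_k + N, \rho_k - N \rrb$, which
gives \eqref{equ:STU}. Finally, fix $M \in \NN$. For large $k$ we have
$\lambda_k + M \le k \le \rho_k - M$ by \eqref{equ:centre}, and
$\lambda_k \equiv \rho_k \equiv k \bmod d$. Hence
\begin{align*}
(\UU_k - \lambda_k) \cap \llb 0, M \rrb
  &= \bigl(d \cdot \ZZ \cap \llb 0, M \rrb\bigr) \setminus A_k, \\
(\rho_k - \UU_k) \cap \llb 0, M \rrb
  &= \bigl(d \cdot \ZZ \cap \llb 0, M \rrb\bigr) \setminus B_k,
\end{align*}
and the periodicity follows from \eqref{equ:gaps}.
\end{proof}

We turn to the growth criterion, which is \cite[Theorem 2.25(ii)]{Tr} without
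the hypothesis on $\lambda_k$. Adding a fixed progression, and reaching the
lower half of $\UU_k$ by symmetry, are devices taken from the proof of
\cite[Theorem 2.6]{Ge}. Here the progression is added to the maxima $\rho_i$
rather than to a whole union, and so no bound on distances is needed.

\begin{theorem}
\label{th:growth-additive}
The Structure Theorem for Unions holds for every subadditive, primitive family
such that, for some $K \in \NN$ and all large $k$, we have
$\rho_{k+1} \le \rho_k + K < \infty$.
\end{theorem}

\begin{proof}
Choose $k_0$ such that $k \in \UU_k$ and $\rho_{k+1} \le \rho_k + K < \infty$
for $k \ge k_0$, and enlarge $K$ so that $\rho_{k_0} \le K$. By Lemma
\ref{lem:centre}, there is $h \in \NN$ such that $m - r \in \UU_m$ for all
$m \ge h$ and $r \in d \cdot \ZZ \cap \llb 0, K \rrb$. We claim that
\begin{equation}
\label{equ:fill}
m + n \in \UU_m
\quad\text{whenever } j \ge k_0,\ m \ge j + h, \text{ and }
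n \in d \cdot \ZZ \cap \llb 0, \rho_j - j \rrb.
\end{equation}
Indeed, take the least $i \in \llb k_0, j \rrb$ for which
$r := \rho_i - i - n \ge 0$. Then $d \mid r$. Also $r \le K$: For $i = k_0$ we
have $r \le \rho_{k_0}$, and otherwise $r \le \rho_{i-1} + K - i - n < K$ by
minimality. As $m - i \ge h$, it follows that
$m + n = \rho_i + (m - i - r) \in \UU_i + \UU_{m-i} \subseteq \UU_m$.

Now set $N := k_0 + h + hK$. Let $k \ge k_0 + h$ and
$x \in (k + d \cdot \ZZ) \cap \llb \lambda_k + N, \rho_k - N \rrb$. We have to
show that $x \in \UU_k$.

\textsc{Case 1:} $x \ge k$. Put $j := k - h$. Then
$x \le \rho_k - hK \le \rho_j$, so \eqref{equ:fill} applies with $m = k$ and
$n = x - k$, and gives $x \in \UU_k$.

\textsc{Case 2:} $x < k$. Put $j := \lambda_k + k_0$. Then $x \ge j + h$.
Moreover, $k + k_0 \in \UU_{\lambda_k} + \UU_{k_0} \subseteq \UU_j$, whence
$\rho_j - j \ge k - \lambda_k \ge k - x$. So \eqref{equ:fill} applies with
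$m = x$ and $n = k - x$, and gives $k \in \UU_x$, that is, $x \in \UU_k$.
\end{proof}

The next example shows that finite elasticity would not suffice in Theorem
\ref{th:main-additive}, even when the Structure Theorem holds. It answers the
question raised after \cite[Definition 2.26]{Tr}.

\begin{example}
Let $T := \{n^2 : n \ge 2\}$. For $k \in \NN^+$, let $L_k$ be the interval
$\llb k, 3k - 2 \rrb$, with the element $3k - 3$ deleted if $k \in T$. The
family $\{L_k : k \in \NN^+\}$ is primitive, since $L_1 = \{1\}$, and
subadditive, since
\[
L_h + L_k \subseteq \llb h + k, 3(h + k) - 4 \rrb \subseteq L_{h+k}.
\]
The elasticities $\rho(L_k) = 3 - 2/k$ are bounded. If $k \in L_j$ and
$j \ne k$, then $j < k$ and $\max L_j \le 3k - 5$. Hence $\rho_k = 3k - 2$, and
the Structure Theorem for Unions holds by Theorem \ref{th:growth-additive}. But
for $k \ge 2$ we have $1 \in \rho_k - \UU_k$ exactly when $k \notin T$. So, for
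$M \ge 1$, the second sequence in \eqref{equ:ends} is not eventually periodic.
\end{example}

\section{Back to systems of sets of lengths}
\label{sec:monoids}

It remains to attach a subadditive family to a monoid, which is done in the
usual way.

\begin{proof}[Proof of Theorems \textup{\ref{th:growth}} and
\textup{\ref{th:main}}]
If $H$ has no atoms, then $\UU_k(H) = \emptyset$ for all $k \ge 1$ and there is
nothing to prove. Otherwise, for $x \in H$, let $\mathsf L(x)$ be the (possibly
empty) set of all $k \in \NN^+$ such that $x$ is a product of $k$ atoms, and
put $\LL := \{\mathsf L(x) : x \in H\}$. Concatenating factorizations gives
$\mathsf L(x) + \mathsf L(y) \subseteq \mathsf L(xy)$, and $1 \in \mathsf L(u)$
for any atom $u$. So $\LL$ is subadditive and primitive, and its $k$-th union
is $\UU_k(H)$ for every $k \ge 1$. Theorem \ref{th:growth} is therefore a
special case of Theorem \ref{th:growth-additive}.

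Suppose now that $H$ has accepted elasticity, and let $x \in H$ have two
factorization lengths whose ratio is the largest possible. This ratio bounds
the elasticity of every member of $\LL$, and it equals $\rho(\mathsf L(x))$.
Thus Theorem \ref{th:main-additive} applies with $L = \mathsf L(x)$, and yields
Theorem \ref{th:main} with $\mu := \operatorname{lcm}(\min L, \max L)$.
\end{proof}

\end{document}
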